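\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hy}{\hat{y}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\calA}{\mathcal{A}_\bullet}
\newcommand{\calU}{\mathcal{U}_\bullet}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SF}{\operatorname{ScatFan}^T}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

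\title{Dominance of exchange matrices via unfolding and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading observed that when an exchange matrix $B$ dominates an exchange matrix $B'$, the scattering fan of $B$ often refines that of $B'$, and a certain substitution often embeds the cluster algebra with principal coefficients of $B'$ into that of $B$. He left open the scope of these two phenomena, which were known in finite type and in rank two under further hypotheses. We prove that each of them occurs for all $B'$ dominated by $B$ if and only if $B$ is acyclic. For acyclic $B$, we also show that wall-crossing series increase coefficientwise under dominance, and that the embedding sends theta functions to non-negative combinations of theta functions. The main tool is an unfolding of $B$ which has $B'$ as a restriction.
\end{abstract}

\maketitle
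\tableofcontents

\section*{Introduction}

An \emph{exchange matrix} is a skew-symmetrizable integer matrix $B=(b_{ij})$. Fomin and Zelevinsky \cite{FZ} associate with it the \emph{cluster algebra with principal coefficients} $\calA(B)$. This is the $\ZZ[y_1,\dots,y_n]$-algebra generated by the cluster variables, which are Laurent polynomials in $x_1,\dots,x_n$, and it is graded by \emph{$\mathbf g$-vectors}. Gross, Hacking, Keel and Kontsevich \cite{GHKK} associate with $B$ a \emph{scattering diagram}, and use it to extend the cluster monomials to a family of \emph{theta functions} $\vartheta_m$, $m\in\ZZ^n$. The walls of the diagram cut the space of $\mathbf g$-vectors into a complete fan, the \emph{scattering fan} $\SF(B)$ \cite{R2}.

We say that $B$ \emph{dominates} an exchange matrix $B'$ of the same size if $b_{ij}b'_{ij}\ge0$ and $|b_{ij}|\ge|b'_{ij}|$ for all $i,j$. This relation is not preserved by mutation. Nevertheless, Reading \cite{R1} discovered that it often has the following consequences, which are his Phenomenon III and the first part of his Phenomenon IV:
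\begin{itemize}
\item $\SF(B)$ refines $\SF(B')$;
\item the substitution $\nu\colon x_k\mapsto x_k$, $y'_k\mapsto y_k\vartheta_{(B-B')e_k}$ is an injective ring homomorphism $\calA(B')\to\calA(B)$ which preserves $\mathbf g$-vectors.
\end{itemize}
He posed the problem of finding necessary or sufficient conditions for them. The first statement is proved in \cite{R1} for $B$ acyclic of finite type, for resections of surfaces of finite type, and in rank two under a hypothesis on the density of walls, for which see \cite{DM,GL}. The second is proved by Reading and Viel \cite{R1,V} for $B$ acyclic of finite type, using surfaces, orbifolds and a computer verification. It is also proved in \cite{R1} in rank two, when $B$ is of finite or affine type or $B'$ is of finite type. We know of no earlier general result for affine or wild matrices of higher rank.

\vspace{0.4cm}

In this paper, we determine the matrices $B$ for which these statements hold for every $B'$. The method comes from work of Ciliberti \cite{Ci}, who considers the matrix $B'$ of a triangulated surface and the matrix $B=DB'$, with $D=\operatorname{diag}(1,\dots,1,2)$. She describes $\calA(B)$ by a larger surface with an involution, and computes cluster variables of $\calA(B)$ by \emph{restricting} from the larger surface to the surface of $B'$. Thus two matrices of the same size are compared through a third object, which folds to one and restricts to the other. Dominance is not discussed in \cite{Ci}, but $DB'$ dominates $B'$.

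We construct such a third object, in general an infinite matrix, whenever no entry in which $B$ and $B'$ differ lies on an oriented cycle of $B$. In this case we say that $B$ \emph{dominates $B'$ away from cycles}. The condition is automatic if $B$ is acyclic. For a point $\theta$, let $x_i\mapsto x_iW_i^B(\theta)$ be the automorphism obtained by crossing all the walls through $\theta$ (see Definition \ref{def:W}). Our first main result compares these series.

\begin{teo*}[\ref{thm:walls}]
If $B$ dominates $B'$ away from cycles, then $W_i^B(\theta)-W_i^{B'}(\theta)$ has non-negative coefficients for all $i$ and $\theta$.
\end{teo*}

The coordinates $\theta$ differ from $\mathbf g$-vector coordinates by a skew-symmetrizer, which need not be the same for $B$ and $B'$. For acyclic matrices, we overcome this by a duality for quivers with a cyclic group action. This gives the second main result.

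\begin{teo*}[\ref{thm:fans}]
The fan $\SF(B)$ refines $\SF(B')$ for every $B'$ dominated by $B$ if and only if $B$ is acyclic.
\end{teo*}

The third main result concerns the substitution $\nu$. We write $\vartheta'_m$ for the theta functions of $B'$.

\begin{teo*}[\ref{thm:hom}]
\leavevmode
\begin{itemize}
\item[(i)] If $B$ dominates $B'$ away from cycles, then for every $m$
\[
\nu(\vartheta'_m)=\vartheta_m+\sum_{d\ne0}a_d\,y^d\,\vartheta_{m+Bd},\qquad a_d\in\NN.
\]
\item[(ii)] The map $\nu$ is an injective, $\mathbf g$-vector-preserving ring homomorphism $\calA(B')\to\calA(B)$ for every $B'$ dominated by $B$ if and only if $B$ is acyclic.
\end{itemize}
\end{teo*}

We also obtain the refinement of mutation fans (Phenomenon II of \cite{R1}) for all acyclic matrices of affine type. The second part of Phenomenon IV asks that $\nu$ preserve the theta functions attached to rays of the fans. We prove this for all orientations of simply-laced trees, and show that it fails in affine type $\tilde A_2$. We do not classify the individual pairs $(B,B')$ for which the phenomena occur when $B$ has oriented cycles.

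\vspace{0.4cm}

Some of our tools have antecedents besides \cite{Ci}. Huang and Li \cite{HL} unfold acyclic matrices by infinite quivers, built by repeated gluing, and Zhou \cite{Z} folds scattering diagrams under finite groups. The description of a scattering diagram by factorizations of one group element is due to Kontsevich and Soibelman \cite{KS}. In rank two, the dependence of wall functions on the entries of $B$ is studied by Gr\"afnitz and Luo \cite{GL}. The dual pair of quivers in Section \ref{ss:dual} is the skew group construction of Reiten and Riedtmann \cite{RR}, as used by Hubery \cite{Hu}.

\vspace{0.4cm}

Section \ref{s1} recalls scattering diagrams, constructs the unfolding, and proves Theorem \ref{thm:walls}. Section \ref{s2} treats scattering fans and proves Theorem \ref{thm:fans}. Section \ref{s3} treats the substitution $\nu$ and proves Theorem \ref{thm:hom}.

\section{Scattering diagrams, unfoldings and restriction}\label{s1}

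In this section, we recall the facts on scattering diagrams that we need, and then compare the diagrams of $B$ and $B'$. We use the following conventions:
\begin{itemize}
\item $B$ is indexed by a finite set $I$, and $\Delta=\operatorname{diag}(\delta_i)$ is a positive rational diagonal matrix such that $\Delta B$ is skew-symmetric;
\item there is an \emph{arrow} $i\to j$ if $b_{ij}<0$, and the terms \emph{acyclic} and \emph{strongly connected} refer to these arrows;
\item for $J\subseteq I$, $B_J$ is the principal submatrix on $J$, and $d_J$ is obtained from a vector $d$ by replacing the coordinates outside $J$ by $0$;
\item $\NN=\ZZ_{\ge0}$, $[a]_+=\max(a,0)$, and $\theta(d)=\sum_i\theta_id_i$;
\item $\hy_j=y_j\prod_ix_i^{b_{ij}}$, and the \emph{order} of $y^d$ or $\hy^d$ is $\sum_id_i$.
\end{itemize}

\subsection{Cluster scattering diagrams}

\begin{definition}[Cluster scattering diagram]
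A \emph{wall} with \emph{normal} $d$, where $d\in\NN^I$ is primitive, is a closed rational polyhedral cone spanning $d^\perp\subseteq\RR^I$, together with a series $f\in1+\hy^d\QQ[[\hy^d]]$. Let $d^\vee$ be the primitive integer vector on the ray of $\Delta d$. Crossing the wall from the side $\theta(d)>0$ to the side $\theta(d)<0$ acts on $\QQ[x^{\pm1}][[y]]$ by $x_i\mapsto x_if^{d_i^\vee}$ and $y_i\mapsto y_i$. Crossing it in the other direction acts by the inverse.

A \emph{scattering diagram} is a set of walls, finitely many of which are non-trivial up to any given order. The \emph{transport} along a generic path is the composition of its crossings. The diagram is \emph{consistent} if the transport depends only on the endpoints, and two diagrams are \emph{equivalent} if they have the same transports. The \emph{cluster scattering diagram} $\fD(B)$ is the consistent diagram, unique up to equivalence, made of the initial walls $(e_i^\perp,1+\hy_i)$ and of walls which do not contain $\Delta Bd$, where $d$ is their normal.
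\end{definition}

\begin{definition}[Theta function]
A \emph{broken line} for $m\in\ZZ^I$ is a generic piecewise straight path coming from infinity, whose pieces are labeled by monomials $c\,x^m\hy^d$. The first label is $x^m$, and a piece labeled $c\,x^m\hy^d$ has velocity $-\Delta(m+Bd)$. The path may bend where it crosses walls, and the new label is then a term of the image of the old one under the crossing. The sum of the last labels of the broken lines ending at $\theta$ is denoted by $\vartheta_{\theta,m}$. For $\theta$ in the positive orthant, it is the \emph{theta function} $\vartheta_m=x^mF^B_m(\hy)$. We set $E_i=F^B_{-e_i}$.
\end{definition}

We call $\theta$ \emph{regular} if $\theta(d)\neq0$ for all non-zero $d\in\NN^I$. Up to any order, a neighborhood of a regular point meets no wall. Hence transports and the series $\vartheta_{\theta,m}$ are defined at all regular points.

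\begin{theorem}[\cite{GHKK,Ma,Mu}]\label{thm:known}
\leavevmode
\begin{itemize}
\item[(a)] A representative of $\fD(B)$ is obtained from the initial walls by successively adding walls of the form $\mathfrak j-\RR_{\ge0}\Delta Bd$. Here the normal $d$ is a non-negative combination of normals of earlier walls containing the cone $\mathfrak j$.
\item[(b)] There is a representative, called \emph{positive}, all of whose functions have the form $(1+\hy^{kd})^c$ with $k,c$ positive integers.
\item[(c)] The walls with normal supported in $J$ form a diagram equivalent to the preimage of $\fD(B_J)$ under $\RR^I\to\RR^J$. In particular, setting $\hy_i=0$ for $i\notin J$ turns $F^B_m$ into $F^{B_J}_{m_J}$.
\item[(d)] The transport from $\theta$ to $\eta$ sends $\vartheta_{\theta,m}$ to $\vartheta_{\eta,m}$. These series do not depend on the representative, and have coefficients in $\NN$.
\item[(e)] Let $U\in x^m\ZZ[[\hy]]$. If the transport of $U$ from the positive orthant to every regular point has non-negative coefficients, then $U=\sum_{d\in\NN^I}a_dy^d\vartheta_{m+Bd}$ with $a_d\in\NN$.
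\item[(f)] If $\vartheta_m$ is a Laurent polynomial, then it lies in the upper cluster algebra. If moreover $m_k=0$, then $F_m^{\mu_kB}$ is a polynomial, and $F^B_m$ is obtained from it by the substitution $\hy_k\mapsto\hy_k^{-1}$, $\hy_j\mapsto\hy_j\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}$ for $j\ne k$.
\item[(g)] For each seed, the cone of all $\theta$ which are non-negative on its $\mathbf c$-vectors is a chamber of a positive representative. A cluster monomial with $\mathbf g$-vector $m$ equals $\vartheta_m$.
\end{itemize}
\end{theorem}

Parts (a), (b) and (d) are in Appendix C and Theorems 1.13 and 3.5 of \cite{GHKK}. Part (c) follows from uniqueness, see \cite{Mu}. For (e), see \cite{Ma} and the proof of \cite[Proposition 6.4]{GHKK}. For (f) and (g), see Propositions 3.6 and 7.1 and Sections 2, 4 and 5 of \cite{GHKK}.

A subset of $I$ is \emph{successor-closed} if no arrow leaves it, and \emph{predecessor-closed} if no arrow enters it.

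\begin{lemma}\label{lem:closed}
Let $J$ be successor-closed and $K$ predecessor-closed. Consider the representative of Theorem \ref{thm:known}(a).
\begin{itemize}
\item[(i)] If $\theta$ lies on a wall with normal $d$, then $\theta(d_J)\le0\le\theta(d_K)$.
\item[(ii)] Let $c\,x^m\hy^d$ be the last label of a broken line ending at $\theta$. If $m\ge0$ and $\theta>0$ on $J$, then $d_J=0$. If $m\le0$ and $\theta<0$ on $K$, then $d_K=0$.
\item[(iii)] Let $\theta$ be regular, positive on $J$ and negative outside $J$. The transport from $\theta$ to the positive orthant fixes $x_i$ for $i\in J$, and sends $x_i^{-1}$ to $x_i^{-1}E_i$ for $i\notin J$. If $m\ge0$ on $J$ and $m\le0$ outside $J$, then $F^B_m=\prod_iE_i^{[-m_i]_+}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Delta B$ is skew-symmetric, for $d\in\NN^I$ we have
\begin{equation}\label{eq:sign}
(\Delta Bd)(d_J)=\sum_{i\in J,\ j\notin J}\delta_ib_{ij}d_id_j\ge0.
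\end{equation}
On the initial walls, $\theta(d_J)=0$. For a wall $\mathfrak j-\RR_{\ge0}\Delta Bd$, the inequality $\theta(d_J)\le0$ holds on $\mathfrak j$ by induction, and then on the whole wall by \eqref{eq:sign}.

Along a broken line, consider $\theta(d_J)$, where $\theta$ is the current position and $c\,x^m\hy^d$ is the current label. This number is initially $0$. It does not increase along a straight piece, by \eqref{eq:sign} and because $m_J\ge0$. It does not increase at a bend, by what we just proved. So it is at most $0$ at the endpoint, which forces $d_J=0$. For $K$, all the inequalities are reversed. This proves (i) and (ii).

In (iii), part (ii) with $K=I\setminus J$ gives $\vartheta_{\theta,m}=x^m$ for all the vectors $m$ considered. The case $J=I$ gives $\vartheta_{e_i}=x_i$. The claims follow from Theorem \ref{thm:known}(d), since the transport is a ring homomorphism.
\end{proof}

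\subsection{Wall series}

In the next definition and lemma, the index set may be countable, provided that each row and column of $B$ has finitely many non-zero entries. All series are required to have finitely many monomials of each order.

\begin{definition}[The group $G(B)$]
Let $G(B)$ be the group of substitutions $h\colon x_i\mapsto x_iH_i$, $y_i\mapsto y_i$, where $H_i$ is a series in the variables $\hy_j$ such that $\hy_i$ divides $H_i-1$. Thus
\begin{equation}\label{eq:action}
h\big(x^mF(\hy)\big)=x^m\prod_iH_i^{m_i}\cdot F\Big(\big(\hy_j\textstyle\prod_iH_i^{b_{ij}}\big)_j\Big).
\end{equation}
The \emph{degrees} of $h$ are the non-zero exponents which occur in some $H_i$.
\end{definition}

By \eqref{eq:action}, the elements whose degrees lie in a given additive semigroup form a subgroup.

\begin{lemma}\label{lem:factor}
Let $\theta\in\RR^I$. Every $h\in G(B)$ has a unique \emph{factorization at $\theta$}, $h=h_+\circ h_0\circ h_-$, in which $\theta$ is positive, zero and negative on the degrees of $h_+$, $h_0$ and $h_-$, respectively. The degrees of the factors are sums of degrees of $h$. The same statements hold up to any given order.
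\end{lemma}

\begin{proof}
Suppose that the factors are known in orders less than $k$. Adding a term of order $k$ to the $i$-th series of one factor adds the same term to the $i$-th series of the product, up to terms of higher order. So the terms of order $k$ of the factors are found by comparing $h$ with the product of the truncated factors, and distributing the monomials of the difference according to the sign of $\theta$. All the claims follow by induction on $k$.
\end{proof}

\begin{definition}[Wall series]\label{def:W}
Let $I$ be finite. Let $\Phi(B)\in G(B)$ be the transport from the positive to the negative orthant, and let $\Phi_+^\theta\circ\Phi_0^\theta\circ\Phi_-^\theta$ be its factorization at $\theta$. The \emph{wall series} at $\theta$ are $W_i^B(\theta)=\Phi_0^\theta(x_i)/x_i$. We regard them as series in independent variables $\hy_j$.
\end{definition}

Let $I_1,\dots,I_s$ be the strongly connected components of $B$, numbered so that arrows between components go from smaller to larger numbers. Let $\Phi_t\in G(B)$ have the same series $H_i$ as $\Phi(B_{I_t})$ for $i\in I_t$, and $H_i=1$ for $i\notin I_t$.

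\begin{lemma}\label{lem:Phi}
Let $v=(1,\dots,1)$.
\begin{itemize}
\item[(i)] Up to any given order, and for small generic $\varepsilon>0$, $\Phi_-^\theta$ is the transport from the positive orthant to $\theta+\varepsilon v$, and $\Phi_0^\theta$ is the transport from $\theta+\varepsilon v$ to $\theta-\varepsilon v$.
\item[(ii)] The series $W_i^B(\theta)$ have coefficients in $\NN$.
\item[(iii)] $\Phi(B)=\Phi_s\circ\dots\circ\Phi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow a small generic perturbation of the line $\theta+tv$, with $t$ decreasing. Up to the given order, the normals $d$ of the walls crossed for $t>\varepsilon$, for $|t|<\varepsilon$ and for $t<-\varepsilon$ satisfy $\theta(d)<0$, $\theta(d)=0$ and $\theta(d)>0$, respectively. Uniqueness in Lemma \ref{lem:factor} gives (i).

It follows that $\Phi_0^\theta\Phi_-^\theta(x_i)=\vartheta_{\theta-\varepsilon v,e_i}$ up to the given order. The terms $c\,x_i\hy^d$ of this series with $\theta(d)=0$ add up to $\Phi_0^\theta(x_i)$. So (ii) follows from Theorem \ref{thm:known}(d).

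For (iii), go from the positive to the negative orthant by changing first the coordinates in $I_1$, then those in $I_2$, and so on. During step $t$, the point is positive on the successor-closed set $I_{t+1}\cup\dots\cup I_s$ and negative on the predecessor-closed set $I_1\cup\dots\cup I_{t-1}$. By Lemma \ref{lem:closed}(i), it crosses only walls with normal supported in $I_t$. By Theorem \ref{thm:known}(c), the transport of this step is $\Phi_t$.
\end{proof}

If $B$ is acyclic, each $\Phi_t$ multiplies a single variable $x_k$ by $1+\hy_k$. We have $\Phi(B)^{-1}(x_k^{-1})=x_k^{-1}E_k$ by Lemma \ref{lem:closed}(iii), so Lemma \ref{lem:Phi}(iii) gives the familiar recursion
\begin{equation}\label{eq:E}
E_k=1+\hy_k\prod_{i\to k}E_i^{|b_{ik}|}\qquad\text{for $B$ acyclic}.
\end{equation}

\subsection{Unfoldings and restriction}

\begin{definition}[Unfolding]\label{def:unf}
An \emph{unfolding} of $B$ is an integer matrix $\tB$ on a finite or countable set $\tI$, with a surjection $\pi\colon\tI\to I$, such that:
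\begin{itemize}
\item[(i)] each row and column of $\tB$ has finitely many non-zero entries, and each finite principal submatrix is skew-symmetrizable;
\item[(ii)] each non-zero $\tilde b_{uv}$ has the sign of $b_{\pi(u)\pi(v)}$, and $\sum_{u\in\pi^{-1}(i)}\tilde b_{uv}=b_{i\pi(v)}$ for all $i,v$;
\item[(iii)] for each $t$, the submatrix on $\pi^{-1}(I_t)$ is a direct sum of copies of $B_{I_t}$, identified with it by $\pi$. We call these copies \emph{blocks}.
\end{itemize}
\emph{Folding} is the substitution $x_u\mapsto x_{\pi(u)}$, $y_u\mapsto y_{\pi(u)}$, also denoted by $\pi$. By (ii), it sends $\hy_u$ to $\hy_{\pi(u)}$. We say that $\tilde h\in G(\tB)$ \emph{folds to} $h\in G(B)$ if $\pi\circ\tilde h=h\circ\pi$, that is, if $\pi(\tilde H_u)=H_{\pi(u)}$ for all $u$.
\end{definition}

We require neither a group action nor compatibility with mutations.

\begin{definition}[Restriction]
For $J\subseteq\tI$, the \emph{restriction} $\Res_J$ of a series is obtained by setting $\hy_u=0$ for $u\notin J$. The restriction of $\tilde h\in G(\tB)$ is the element of $G(\tB_J)$ with series $\Res_J\tilde H_u$, $u\in J$.
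\end{definition}

We have $\Res_J\tilde H_u=1$ for $u\notin J$. Hence, by \eqref{eq:action}, restriction is a group homomorphism, and it is compatible with the action on $x^mF(\hy)$ for $m\in\ZZ^J$. By uniqueness, it preserves factorizations.

\begin{proposition}\label{prop:fold}
Let $\tB$ be an unfolding of $B$. There is $\tilde\Phi\in G(\tB)$ such that:
\begin{itemize}
\item[(i)] $\Res_J\tilde\Phi=\Phi(\tB_J)$ for every finite union of blocks $J$;
\item[(ii)] $\tilde\Phi$ folds to $\Phi(B)$, and for each $\theta\in\RR^I$ its factors at $\theta\circ\pi$ fold to the factors of $\Phi(B)$ at $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tilde\Phi_t$ have the series of $\Phi(B_{I_t})$ on each block over $I_t$, and fix the other variables $x_u$. Set $\tilde\Phi=\tilde\Phi_s\circ\dots\circ\tilde\Phi_1$. Every arrow between two blocks increases $t$, so the blocks in $J$ are the strongly connected components of $\tB_J$. Two blocks over the same $I_t$ are not adjacent, so the substitution of one fixes the variables $x_u,\hy_u$ of the other. Thus (i) is Lemma \ref{lem:Phi}(iii) for $\tB_J$.

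Since $\tilde\Phi_t$ folds to $\Phi_t$, $\tilde\Phi$ folds to $\Phi(B)$. Run the construction in the proof of Lemma \ref{lem:factor} for $\tilde\Phi$ and $\Phi(B)$ simultaneously. If the truncated factors of the first fold to those of the second, then so do their products, and hence the differences in order $k$. The value of $\theta\circ\pi$ on an exponent equals the value of $\theta$ on its folding. So the distribution by signs commutes with folding, and (ii) follows by induction.
\end{proof}

\begin{definition}[Dominance away from cycles]
We say that $B$ \emph{dominates $B'$ away from cycles} if $B$ dominates $B'$ and $B'_{I_t}=B_{I_t}$ for every strongly connected component $I_t$ of $B$.
\end{definition}

\begin{lemma}\label{lem:tree}
Suppose that $B$ dominates $B'$ away from cycles. There is an unfolding $\tB$ of $B$ with $\tI=\tI_-\sqcup I\sqcup\tI_+$, such that $\pi$ is the identity on $I$, $\tB_I=B'$, $\tI_-$ is predecessor-closed, and $\tI_+$ is successor-closed.
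\end{lemma}

\begin{proof}
Start from the matrix $B'$ on $I$, which has one block over each $I_t$. At any stage, define the \emph{deficiency} of a vertex $v$ at $i\in I$ as $|b_{i\pi(v)}|-\sum_{u\in\pi^{-1}(i)}|\tilde b_{uv}|$. Initially, it is non-negative by dominance, and it vanishes if $i$ and $\pi(v)$ lie in the same component.

For each existing vertex $v$ and each $i$, add as many new copies of the component of $i$ as the deficiency of $v$ at $i$. Join each new copy to the rest only by the entries $\tilde b_{uv}=-\tilde b_{vu}=\operatorname{sgn}(b_{i\pi(v)})$, where $u$ is its vertex over $i$. The old vertices now have no deficiency. The new vertices have non-negative deficiencies, since $b_{i\pi(v)}\neq0$ implies $|b_{\pi(v)i}|\ge1$, and they have none within their own component. The matrix remains skew-symmetrizable, because the skew-symmetrizer of a block attached by a single edge can be rescaled to fit that edge.

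Repeat this step, and let $\tB$ be the union of all the stages. It satisfies Definition \ref{def:unf}. Each connected component of $\tI\setminus I$ is joined to $I$ by exactly one arrow. Put it in $\tI_-$ if this arrow ends in $I$, and in $\tI_+$ otherwise.
\end{proof}

\begin{theorem}\label{thm:walls}
If $B$ dominates $B'$ away from cycles, then $W_i^B(\theta)-W_i^{B'}(\theta)$ has non-negative coefficients for all $i\in I$ and $\theta\in\RR^I$.
\end{theorem}

\begin{example}
Let $B'=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $B=2B'$ and $\theta=(1,-1)$. Then $\tB$ is an infinite zigzag. For $i=1,2$, we have $W^{B'}_i(\theta)=1+\hy_1\hy_2$ and $W_i^B(\theta)=(1-\hy_1\hy_2)^{-2}$.
\end{example}

\begin{remark}
Let $B'$ be an orientation of the path with vertices $1,\dots,n$, and let $D=\operatorname{diag}(1,\dots,1,2)$. For $B=B'D$, Lemma \ref{lem:tree} gives the quiver of a centrally symmetric triangulation of a polygon, and $\Res_I$ corresponds to the restriction of \cite{Ci}. For $B=DB'$, it gives a quiver of type $D_{n+1}$.
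\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
Take $\tB$ from Lemma \ref{lem:tree} and $\tilde\Phi$ from Proposition \ref{prop:fold}. Let $\tilde W$ be the series, at the vertex $i\in I\subseteq\tI$, of the middle factor of $\tilde\Phi$ at $\theta\circ\pi$. For each finite union of blocks $J\supseteq I$, $\Res_J\tilde W$ is a wall series of $\tB_J$. Each monomial of $\tilde W$ survives in such a restriction, so $\tilde W$ has non-negative coefficients by Lemma \ref{lem:Phi}(ii). Moreover,
\[
\pi(\tilde W)=W_i^B(\theta),\qquad \Res_I\tilde W=W_i^{B'}(\theta).
\]
Therefore $W_i^B(\theta)-W_i^{B'}(\theta)$ is the folding of the sum of those terms of $\tilde W$ which involve a vertex outside $I$.
\end{proof}

\section{Scattering fans and quivers with a cyclic action}\label{s2}

In this section, we deduce from Theorem \ref{thm:walls} a refinement of fans in the coordinates $\theta$. We then pass to $\mathbf g$-vector coordinates, and prove the converse.

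\subsection{Scattering fans}

\begin{definition}[Scattering fan, \cite{R2}]
Take a positive representative of $\fD(B)$. No cancellation occurs between its walls, so it has minimal support. Let $N(\theta)$ be the set of normals of the walls containing $\theta$. Two points are \emph{equivalent} if they are joined by a path along which $N$ is constant. By \cite[Theorem 3.1]{R2}, the closures of the equivalence classes and their faces form a complete fan, which we denote by $\Sigma(B)$. The $\mathbf g$-vector $m$ corresponds to the point $\theta=\Delta m$, and the \emph{scattering fan} is
\[
\SF(B)=\Delta^{-1}\Sigma(B).
\]
\end{definition}

\begin{remark}
In the notation of \cite{R1}, $\SF(B)=\operatorname{ScatFan}(B^T)$. All our hypotheses are invariant under transposition, so our refinement results hold for $\operatorname{ScatFan}$ as well.
\end{remark}

Let $L_B(\theta)$ be the real span of the degrees of $\Phi_0^\theta$. A point of $d^\perp$ is \emph{general} if it vanishes only on those integer vectors which are proportional to $d$.

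\begin{lemma}\label{lem:span}
The set $N(\theta)$ spans $L_B(\theta)$. It is constant along a path $\gamma$ if and only if $\gamma(s)$ vanishes on $L_B(\gamma(t))$ for all $s,t$.
\end{lemma}

\begin{proof}
Up to a fixed order, a point $\eta$ close to $\theta$ has the same signs as $\theta$ on the degrees of $\Phi^\theta_\pm$. By uniqueness of factorizations,
\begin{equation}\label{eq:local}
\text{$\Phi_0^\eta$ is the middle factor of $\Phi_0^\theta$ at $\eta$, up to that order.}
\end{equation}
We claim that $d\in N(\theta)$ if and only if $\Phi_0^\theta$ has a non-trivial middle factor at some general point $\eta$ of $d^\perp$.

Suppose that $\theta$ lies on a wall with normal $d$, non-trivial in order $k$. Choose a general point $\eta$ of this wall close to $\theta$. Then $\Phi_0^\eta$ is non-trivial up to order $k$ by positivity, and \eqref{eq:local} applies. Conversely, suppose that the middle factor at $\eta$ is non-trivial in order $k$. By Lemma \ref{lem:factor}, $d\in L_B(\theta)$, so $\theta(d)=0$. The factorizations of $\Phi_0^\theta$ at $\eta$ and at $\theta+\varepsilon\eta$ agree for $\varepsilon>0$. By \eqref{eq:local}, for small generic $\varepsilon$ the point $\theta+\varepsilon\eta$ lies on a wall with normal $d$ which is non-trivial up to order $k$. These walls are closed and finite in number, so $d\in N(\theta)$.

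Thus $N(\theta)$ is determined by $\Phi_0^\theta$ and is contained in $L_B(\theta)$. It spans $L_B(\theta)$ by Lemma \ref{lem:Phi}(i). If $N$ is constant along $\gamma$, the vanishing condition follows. Conversely, the vanishing condition and \eqref{eq:local} show that $\Phi_0^{\gamma(t)}$ is locally constant up to each order. So it is constant, and so is $N(\gamma(t))$.
\end{proof}

\begin{proposition}\label{prop:Sigma}
If $B$ dominates $B'$ away from cycles, then $\Sigma(B)$ refines $\Sigma(B')$. If moreover $B$ and $B'$ have a common skew-symmetrizer, then $\SF(B)$ refines $\SF(B')$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:walls} gives $L_{B'}(\theta)\subseteq L_B(\theta)$ for all $\theta$. By Lemma \ref{lem:span}, each equivalence class for $B$ lies in an equivalence class for $B'$.
\end{proof}

\subsection{Quivers with a cyclic action}\label{ss:dual}

Let $Q$ be a finite acyclic quiver. We identify it with the skew-symmetric matrix in which $[-b_{uv}]_+$ is the number of arrows $u\to v$. A complex representation $V$ of $Q$ is \emph{$\theta$-semistable} if $\theta(\dim V)=0$ and $\theta(\dim V')\le0$ for all subrepresentations $V'$. A non-zero such $V$ is \emph{$\theta$-stable} if the inequality is strict for $0\ne V'\ne V$.

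\begin{theorem}[{\cite[Sections 10 and 11]{Br}, \cite{Re}}]\label{thm:Br}
If $\theta$ is a general point of a hyperplane $d^\perp$, then $W_u^Q(\theta)=\sum_e\chi(M^\theta_{e,u})\hy^e$. Here $M^\theta_{e,u}$ is the moduli space of pairs $(V,w)$, where $V$ is $\theta$-semistable of dimension vector $e$, and $w\in V_u$ lies in no proper subrepresentation $V'$ with $\theta(\dim V')=0$.
\end{theorem}

The variety $M^\theta_{e,u}$ is smooth and projective, and has no odd cohomology \cite{ER,KW}. So its Euler characteristic is positive if it is non-empty.

\begin{corollary}\label{cor:ss}
For every $\theta$, the space $L_Q(\theta)$ is spanned by the dimension vectors of the $\theta$-semistable representations.
\end{corollary}

\begin{proof}
Let $V$ be $\theta$-stable of dimension vector $e$, and let $V_u\ne0$. Then $V$ is $\eta$-stable for all $\eta\in e^\perp$ close to $\theta$. For general such $\eta$, the monomial $\hy^e$ occurs in $W^Q_u(\eta)$. So $e\in L_Q(\theta)$, by \eqref{eq:local} and Lemma \ref{lem:factor}. Semistable representations are filtered by stable ones, which gives one inclusion.

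Conversely, let $\theta$ lie on a wall with normal $d$, non-trivial in order $k$, and let $\eta$ be a general point of this wall. By Theorem \ref{thm:Br}, there is a non-zero $\eta$-semistable representation of total dimension at most $k$, whose dimension vector is a multiple of $d$. If $\eta$ is close enough to $\theta$, then $\theta(e)>0$ implies $\eta(e)>0$ for all $e$ of order at most $k$. So this representation is also $\theta$-semistable. We conclude by Lemma \ref{lem:span}.
\end{proof}

\begin{proposition}\label{prop:dual}
If $B$ is acyclic, then $\SF(B)=\Sigma(B^\vee)$, where $B^\vee=-B^T$.
\end{proposition}

\begin{proof}
Rescale $\Delta$ so that the numbers $n_i=1/\delta_i$ are integers. Let $\Gamma$ be a finite cyclic group which has a subgroup $\Gamma_i$ of index $n_i$ for each $i$. The subgroup $\Gamma_{ij}=\Gamma_i\cap\Gamma_j$ has index $n_{ij}=\operatorname{lcm}(n_i,n_j)$. Since $|b_{ij}|n_j=|b_{ji}|n_i$, the number $t_{ij}=|b_{ij}|n_j/n_{ij}$ is an integer. We define two acyclic quivers.
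\begin{itemize}
\item The vertices of $Q$ are the pairs $(i,a\Gamma_i)$, $a\in\Gamma$. For each $i\to j$ and each coset $a\Gamma_{ij}$, there are $t_{ij}$ arrows $(i,a\Gamma_i)\to(j,a\Gamma_j)$. The group $\Gamma$ acts by translating the cosets.
\item The vertices of $Q^\vee$ are the pairs $(i,\xi)$, with $\xi$ a character of $\Gamma_i$. For each $i\to j$, there are $t_{ij}$ arrows $(i,\xi)\to(j,\xi')$ whenever $\xi$ and $\xi'$ agree on $\Gamma_{ij}$.
\end{itemize}
For any $i,j$, a vertex over $j$ is joined to the fiber over $i$ by $t_{ij}n_{ij}/n_j=|b_{ij}|$ arrows in $Q$, and by $t_{ij}n_{ij}/n_i=|b_{ji}|$ arrows in $Q^\vee$. Hence $Q$ is an unfolding of $B$, and $Q^\vee$ is an unfolding of $B^\vee$.

By Lemma \ref{lem:Phi}(ii), no cancellation occurs when wall series are folded. So, by Proposition \ref{prop:fold} and Corollary \ref{cor:ss}, $L_B(\theta)$ is spanned by the folded dimension vectors of the $(\theta\circ\pi)$-semistable representations of $Q$. If $V$ is one of these, so is the direct sum of its translates under $\Gamma$, and this sum is $\Gamma$-equivariant. So it suffices to use equivariant representations. Their semistability can be tested on $\Gamma$-invariant subrepresentations, because there is a unique smallest subrepresentation maximizing $\theta\circ\pi$.

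An equivariant representation of $Q$ amounts to a $\Gamma_i$-module $V_i$ for each $i$, together with $t_{ij}$ maps of $\Gamma_{ij}$-modules $V_i\to V_j$ for each $i\to j$. Decomposing each $V_i$ into isotypic components identifies the category of these data with the category of representations of $Q^\vee$. If $e=(\dim V_i)_i$, then the folded dimension vector is $e$ on $Q^\vee$ and $\Delta^{-1}e$ on $Q$. Thus semistability for $\theta$ on $Q$ corresponds to semistability for $\Delta^{-1}\theta$ on $Q^\vee$. Applying Proposition \ref{prop:fold} and Corollary \ref{cor:ss} to $Q^\vee$, we obtain
\[
L_{B^\vee}(\Delta^{-1}\theta)=\Delta L_B(\theta).
\]
By Lemma \ref{lem:span}, $\Sigma(B^\vee)=\Delta^{-1}\Sigma(B)$.
\end{proof}

\subsection{Refinement of scattering fans}

\begin{theorem}\label{thm:fans}
The fan $\SF(B)$ refines $\SF(B')$ for every $B'$ dominated by $B$ if and only if $B$ is acyclic.
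\end{theorem}

\begin{example}
Let $B'=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&-1\\2&0\end{smallmatrix}\right)$, so that $\Delta=\operatorname{diag}(2,1)$. The only ray of $\Sigma(B')=\SF(B')$ off the axes is spanned by $(1,-1)$. The non-initial walls of $B$ have normals $(1,1)$ and $(1,2)$. They give the rays $(1,-1)$ and $(2,-1)$ of $\Sigma(B)$, and the rays $(1,-2)$ and $(1,-1)$ of $\SF(B)$, respectively. So both fans contain the ray of $B'$, but it comes from different walls.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:fans}]
Let $B$ be acyclic and dominate $B'$. Then $B'$ and $B^\vee$ are acyclic, and $B^\vee$ dominates $(B')^\vee$. By Propositions \ref{prop:Sigma} and \ref{prop:dual}, $\SF(B)=\Sigma(B^\vee)$ refines $\Sigma((B')^\vee)=\SF(B')$.

Suppose now that $B$ is not acyclic. Take a shortest oriented cycle
\begin{equation}\label{eq:cycle}
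C\colon\quad0\to1\to\dots\to r\to0,\qquad r\ge2.
\end{equation}
There are no other arrows between its vertices. Let $B'$ be obtained from $B$ by replacing $b_{r0}$ and $b_{0r}$ by $0$. The two matrices have a common skew-symmetrizer, so it suffices to show that $\Sigma(B)$ does not refine $\Sigma(B')$.

Mutate at $1,2,\dots,r$, in this order. Each $k$ is a source of the subquiver on $\{1,\dots,r\}$ when it is mutated, so this subquiver remains a path. At that moment $\mathbf c_k=e_k$, and the mutation replaces $\mathbf c_k$ by $-e_k$ and adds $[b_{kj}]_+e_k$ to each other $\mathbf c_j$, where $b_{kj}$ is the current entry. Before the mutation at $k$, the entry in position $(k,0)$ is changed only by the mutation at $k-1$. Setting $p_k=b_{k,k-1}\cdots b_{21}b_{10}>0$, we find that its value is then $p_k$ for $k<r$, and $p_r+b_{r0}$ for $k=r$. So the final $\mathbf c$-vectors at $0$ for $B$ and $B'$ are
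\[
\mathbf c_0=e_0+\sum_{k=1}^{r-1}p_ke_k+[p_r+b_{r0}]_+e_r,\qquad
\mathbf c'_0=e_0+\sum_{k=1}^{r}p_ke_k.
\]
In both cases, the $\mathbf c$-vector at $k\in\{1,\dots,r\}$ is $-e_k$, and the one at $j\notin C$ is $e_j$ plus a combination of $e_1,\dots,e_r$.

Let $\mathcal C\in\Sigma(B)$ and $\mathcal C'\in\Sigma(B')$ be the corresponding chambers. Choose $\theta$ with $\theta_1,\dots,\theta_r<0$, with $\theta(\mathbf c_0')=0$, and with large positive coordinates outside $C$. Since $[p_r+b_{r0}]_+<p_r$, we have $\theta(\mathbf c_0)>0$. So $\theta$ lies in the interior of $\mathcal C$ and on the boundary of $\mathcal C'$. Then $\mathcal C$ meets both the interior and the complement of $\mathcal C'$, and hence lies in no cone of $\Sigma(B')$.
\end{proof}

\begin{corollary}
If $B$ is acyclic of affine type and dominates $B'$, then the mutation fan of $B$ refines the mutation fan of $B'$.
\end{corollary}

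\begin{proof}
By \cite{RS}, the mutation fan of $B$ equals $\operatorname{ScatFan}(B)$. This refines $\operatorname{ScatFan}(B')$ by Theorem \ref{thm:fans}, which refines the mutation fan of $B'$ by \cite[Theorem 4.10]{R2}.
\end{proof}

\section{Theta functions and homomorphisms of cluster algebras}\label{s3}

In this section, we show that $\nu(\vartheta'_m)$ is the folding of a theta function of the unfolding of Lemma \ref{lem:tree}. We then determine when $\nu$ takes values in $\calA(B)$.

\subsection{Upper cluster algebras and the substitution $\nu$}

For $k\in I$, let $S_k(B)$ be the ring generated by the $y_j$, the $x_i^{\pm1}$ with $i\ne k$, and the two elements $x_k$ and $(1+\hy_k)/x_k$. It consists of the elements of $\ZZ[y][x^{\pm1}]$ in which, for each $s>0$, the coefficient of $x_k^{-s}$ is divisible by $(1+\hy_k)^s$. With principal coefficients, the upper cluster algebra over $\ZZ[y^{\pm1}]$ is the intersection of the Laurent rings of the initial cluster and of its neighbors \cite[Corollary 1.9]{BFZ}. So its intersection with $\ZZ[y][x^{\pm1}]$ is
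\[
\calU(B)=\bigcap_{k\in I}S_k(B).
\]
This ring contains $\calA(B)$ by the Laurent phenomenon \cite[Proposition 3.6]{FZ}.

\begin{lemma}\label{lem:AU}
If $B$ is acyclic, then $\calU(B)=\calA(B)$.
\end{lemma}

\begin{proof}
Let $x_k^*$ be the cluster variable obtained by mutation at $k$. By \cite[Section 1]{BFZ}, the monomials $M$ in the $x_k$ and $x_k^*$ which contain no product $x_kx_k^*$ form a $\ZZ[y^{\pm1}]$-basis of the upper cluster algebra. At $y=0$, $x_k^*$ becomes $x_k^{-1}\prod_{i\to k}x_i^{|b_{ik}|}$. By acyclicity, distinct $M$ become distinct Laurent monomials.

Let $U=\sum c_MM\in\calU(B)$, and suppose that the largest order of a pole of the $c_M$ along $y_j=0$ is $t>0$. Evaluating $y_j^tU$ at $y_j=0$ gives a non-trivial linear relation among the $M|_{y_j=0}$. Its part of lowest total degree in $y$ is a non-trivial relation among distinct Laurent monomials in $x$, which is impossible. So all $c_M$ lie in $\ZZ[y]$.
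\end{proof}

\begin{definition}[The substitution $\nu$, \cite{R1}]
Let $B$ dominate $B'$, and denote the coefficients of $B'$ by $y'_k$. Let $z_k=\vartheta_{(B-B')e_k}$ and $Z_k=F^B_{(B-B')e_k}$. We define $\nu\colon\QQ[x^{\pm1}][[y']]\to\QQ[x^{\pm1}][[y]]$ by $\nu(x_k)=x_k$ and $\nu(y'_k)=y_kz_k$.
\end{definition}

We have $\nu(\hy'_k)=\hy_kZ_k$, and $Z_k$ has constant term $1$. Hence $\nu$ is always injective and preserves $\mathbf g$-vectors. The question is where it sends $\calA(B')$.

\begin{lemma}\label{lem:z}
Suppose that $B$ dominates $B'$ away from cycles. Then
\[
Z_k=\prod_iE_i^{[b'_{ik}-b_{ik}]_+}.
\]
Each monomial of $Z_k-1$, written in the variables $x$ and $y$, has positive exponent in $x_k$.
\end{lemma}

\begin{proof}
Let $m=(B-B')e_k$, and let $J$ be the set of vertices reachable from $k$, including $k$. It is successor-closed. If $m_i>0$, then $k\to i$, so $i\in J$. If $m_i<0$, then $i\to k$ and this arrow lies on no oriented cycle, so $i\notin J$. Lemma \ref{lem:closed}(iii) gives the formula.

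Let $m_i<0$, and let $\hy^d\neq1$ occur in $E_i$. We have $d_J=0$ by Lemma \ref{lem:closed}(ii), and $d_i>0$ because $\Phi(B)^{-1}\in G(B)$. Since $b_{kj}\ge0$ for $j\notin J$ and $b_{ki}>0$, the exponent $\sum_jb_{kj}d_j$ of $x_k$ in $\hy^d$ is positive.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $I=K\sqcup M\sqcup J$, with $K$ predecessor-closed and $J$ successor-closed. For $m\in\ZZ^M$,
\[
F_m^B=F_m^{B_M}\Big(\big(\hy_k\textstyle\prod_{i\notin M}E_i^{[-b_{ik}]_+}\big)_{k\in M}\Big).
\]
\end{lemma}

\begin{proof}
Take $\theta$ generic, negative on $K$ and positive on $M\cup J$. By Lemma \ref{lem:closed}(ii), the broken lines for $m$ ending at $\theta$ bend only at walls with normal supported in $M$. By Theorem \ref{thm:known}(c), $\vartheta_{\theta,m}=x^mF_m^{B_M}(\hy)$. Now transport to the positive orthant by Lemma \ref{lem:closed}(iii), applied to the successor-closed set $M\cup J$. This fixes $x^m$, and multiplies $\hy_k$ by $\prod_{i\in K}E_i^{-b_{ik}}$. Finally, for $k\in M$ we have $b_{ik}\le0$ if $i\in K$, and $b_{ik}\ge0$ if $i\in J$.
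\end{proof}

\subsection{Images of theta functions and of cluster algebras}

\begin{theorem}\label{thm:hom}
\leavevmode
\begin{itemize}
\item[(i)] If $B$ dominates $B'$ away from cycles, then for every $m\in\ZZ^I$
\[
\nu(\vartheta'_m)=\vartheta_m+\sum_{d\ne0}a_d\,y^d\,\vartheta_{m+Bd},\qquad a_d\in\NN.
\]
If moreover the $z_k$ are Laurent polynomials, then $\nu(\calU(B'))\subseteq\calU(B)$.
\item[(ii)] The map $\nu$ is an injective, $\mathbf g$-vector-preserving ring homomorphism $\calA(B')\to\calA(B)$ for every $B'$ dominated by $B$ if and only if $B$ is acyclic.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:affine}
Let $B$ be the quiver of type $\tilde A_2$ with arrows $1\to2\to3$ and $1\to3$, and let $B'$ be the path $1\to2\to3$. Then $Z_1=Z_2=1$ and $Z_3=1+\hy_1$. The cluster variable of $B'$ with $\mathbf g$-vector $m=e_1-e_3$ is $\vartheta'_m=x^m(1+\hy'_3+\hy'_2\hy'_3)$, and
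\[
\nu(\vartheta'_m)=x^m(1+\hy_3+\hy_1\hy_3+\hy_2\hy_3+\hy_1\hy_2\hy_3).
\]
By Theorem \ref{thm:known}(c), $F^B_m|_{\hy_2=0}=1+\hy_3$, so $\hy_1\hy_3$ does not occur in $F^B_m$. Thus the image of this cluster variable is not a theta function, and the sum in (i) cannot be omitted.
\end{example}

\begin{remark}
For $B$ acyclic of finite type, (ii) gives a uniform proof of the embedding of \cite{R1,V}. Those works also show that cluster variables go to cluster variables. Corollary \ref{cor:rays} recovers this additional statement in the simply-laced case only.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
(i) Take $\tB$ from Lemma \ref{lem:tree} and $\tilde\Phi$ from Proposition \ref{prop:fold}. Define $\tilde E_u$ by $\tilde\Phi^{-1}(x_u^{-1})=x_u^{-1}\tilde E_u$. This series folds to $E_{\pi(u)}$. For a finite union of blocks $J\ni u$, it restricts to the series $E_u$ of $\tB_J$. Set
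\[
\tilde U=x^mF_m^{B'}\Big(\big(\hy_k\textstyle\prod_{u\in\tI\setminus I}\tilde E_u^{[-\tilde b_{uk}]_+}\big)_{k\in I}\Big).
\]
The entries $\tilde b_{uk}$ with $u\in\pi^{-1}(i)\setminus I$ weakly agree in sign, and add up to $b_{ik}-b'_{ik}$. So Lemma \ref{lem:z} gives $\pi(\tilde U)=\nu(\vartheta'_m)$. On the other hand, let $J\supseteq I$ be a finite union of blocks. By Lemma \ref{lem:extend}, applied to the partition of $J$ induced by $\tI_-\sqcup I\sqcup\tI_+$, the restriction $\Res_J\tilde U$ is the theta function $\vartheta_m$ of $\tB_J$.

Let $\theta\in\RR^I$ be regular. Then $\theta\circ\pi$ is regular on each such $J$. Let $\tilde\Phi_-$ be the negative factor of $\tilde\Phi$ at $\theta\circ\pi$. By Lemma \ref{lem:Phi}(i), $\Res_J\tilde\Phi_-(\tilde U)$ is a transport of a theta function of $\tB_J$, so it has non-negative coefficients. As $J$ is arbitrary, $\tilde\Phi_-(\tilde U)$ has non-negative coefficients, and so does its folding $\Phi_-^\theta(\nu(\vartheta'_m))$. The latter is the transport of $\nu(\vartheta_m')$ from the positive orthant to $\theta$. Theorem \ref{thm:known}(e) now gives the expansion, and $a_0=1$ by comparing the terms of order $0$.

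Suppose that the $z_j$ are Laurent polynomials. By Theorem \ref{thm:known}(f), $\nu(y_j')=y_jz_j\in S_k(B)$ for all $j,k$. By Lemma \ref{lem:z},
\[
\nu\Big(\frac{1+\hy'_k}{x_k}\Big)=\frac{1+\hy_k}{x_k}+\hy_k\,\frac{Z_k-1}{x_k}\in S_k(B).
\]
So $\nu(S_k(B'))\subseteq S_k(B)$ for each $k$, and hence $\nu(\calU(B'))\subseteq\calU(B)$.

\vspace{0.2cm}

(ii) If $B$ is acyclic, the $z_k$ are Laurent polynomials by Lemma \ref{lem:z} and \eqref{eq:E}. By (i) and Lemma \ref{lem:AU}, $\nu(\calA(B'))\subseteq\calU(B)=\calA(B)$.

Suppose that $B$ is not acyclic. Take a shortest oriented cycle $C$ as in \eqref{eq:cycle}, numbered so that $r\to0$ minimizes $s_{ij}=\sqrt{|b_{ij}b_{ji}|}\ge1$ among its arrows. Since $|b_{ij}|=s_{ij}\sqrt{\delta_j/\delta_i}$, we have
\[
q:=|b_{01}b_{12}\cdots b_{r-1,r}|-b_{0r}=(s_{01}\cdots s_{r-1,r}-s_{0r})\sqrt{\delta_r/\delta_0}\ge0.
\]
Let $B'$ be obtained by replacing $b_{r0}$ and $b_{0r}$ by $0$, and suppose that $\nu(\calA(B'))\subseteq\calA(B)$. Then $Z_0=F^B_{m}$, with $m=b_{r0}e_r$, is a polynomial. Considering the image of the cluster variable obtained by mutation at $0$, we also get
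\begin{equation}\label{eq:member}
(1+\hy_0Z_0)/x_0\in S_0(B).
\end{equation}

We first find a monomial of $Z_0$. By Lemma \ref{lem:closed}(iii), $Z_0=E_r^{|b_{r0}|}$. Restrict to the path $1\to\dots\to r$ and use \eqref{eq:E}. We see that $Z_0$ contains the monomial $\hy^d$ supported on this path with $d_r=1$ and $d_k=|b_{k,k+1}\cdots b_{r-1,r}|$ for $1\le k<r$. The exponent of $x_0$ in $\hy^d$ is $b_{01}d_1+b_{0r}=-q$. Let $\hy^dP(\hy_0)$ be the sum of the terms of $Z_0$ of the form $c\,\hy^d\hy_0^t$, so that $P\ne0$. Since $\hy_0$ involves neither $x_0$ nor any $y_j$ with $j\ne0$, \eqref{eq:member} implies that $(1+\hy_0)^{q+1}$ divides $P$.

We now show that $\deg P\le q$, which is a contradiction. By Theorem \ref{thm:known}(c), we may compute $P$ in $B_C$. Mutate $B_C$ at $r-1,r-2,\dots,0$, in this order. Since $m$ vanishes at these vertices, Theorem \ref{thm:known}(f) shows that $F_m^{B_C}$ is a polynomial in the mutated variables $Y_0,\dots,Y_r$, which are rational functions of $\hy_0,\dots,\hy_r$. The functions $Y_0,\dots,Y_{r-1}$ and $Y_r/\hy_r$ do not involve $\hy_r$. So the coefficient of $\hy_r$ in $F_m^{B_C}$ is $Y_r/\hy_r$ times a polynomial in $Y_0,\dots,Y_{r-1}$.

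Each vertex is a sink of the path on $\{0,\dots,r-1\}$ when it is mutated. For $1\le k<r$, descending induction shows that the entry in position $(k,r)$ is $-|b_{k,k+1}\cdots b_{r-1,r}|$ when $k$ is mutated. Hence the matrix $(\bar b_{ij})$ just before the last mutation has $\bar b_{0r}=-q$, and $\bar b_{0j}\ge0$ for $j<r$. At that moment, the variable at $0$ is $\hy_0$ times a function independent of $\hy_0$, and the other variables do not involve $\hy_0$. Therefore, as rational functions of $\hy_0$, $Y_0$ has degree $-1$, and $Y_j$ has degree $[-\bar b_{0j}]_+$ for $j\ne0$. This degree is $0$ for $0<j<r$, and $q$ for $j=r$. So the coefficient of $\hy_r$ in $F_m^{B_C}$ has degree at most $q$ in $\hy_0$. Since $d_r=1$, we get $\deg P\le q$.
\end{proof}

Following \cite{R1}, a \emph{ray theta function} is a theta function $\vartheta_m$ such that $m$ is the primitive integer vector on a ray of the scattering fan. Example \ref{ex:affine} shows that $\nu$ need not preserve ray theta functions in acyclic affine type. It does preserve them in the following situation.

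\begin{corollary}\label{cor:rays}
Let $I=M_1\sqcup\dots\sqcup M_l$, and suppose that $B$ has no arrow from $M_a$ to $M_b$ with $a>b$. Let $B'=B_{M_1}\oplus\dots\oplus B_{M_l}$. Then $\nu$ sends ray theta functions to ray theta functions. In particular, this holds for every $B'$ dominated by $B$ if $B$ is an orientation of a simply-laced tree.
\end{corollary}

\begin{proof}
The fan $\SF(B')$ is the product of the fans of the summands. So the primitive vector $m$ on a ray is supported in one $M_a$, and $F^{B'}_m=F_m^{B_{M_a}}$. The matrix $B$ dominates $B'$ away from cycles, and Lemmas \ref{lem:z} and \ref{lem:extend} give $\nu(\vartheta'_m)=\vartheta_m$. Since $B$ and $B'$ have a common skew-symmetrizer, $m$ spans a ray of $\SF(B)$ by Proposition \ref{prop:Sigma}.

If $B$ is an orientation of a simply-laced tree, then every dominated $B'$ is obtained by deleting edges. Contracting the connected components of $B'$ in $B$ gives an oriented tree, so these components can be ordered as required.
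\end{proof}

\end{document}
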